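\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\CP}{\mathrm{CP}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{proposition}{Proposition}

\begin{document}
\title{Compound Poisson approximation of L\'evy processes and random walks with optimal relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At any fixed time, every L\'evy process can be replaced by a compound Poisson process with drift and $\lambda$ expected jumps, so that each tail probability $T\ge e^{1-\sqrt\lambda/2}$ is reproduced with relative error $C\log^2(e/T)/\lambda$. For a sum of $n$ i.i.d.\ variables with arbitrary law, some infinitely divisible law reproduces all tails larger than $e^{-L}$ with relative error $C(L^2/n)^{2/3}$, for $L$ up to $\sqrt n$ divided by a power of $\log n$. The worst-case relative error tends to zero if and only if $L=o(\sqrt n)$. The constants are absolute, and both rates are optimal as soon as the tails considered are polynomially small. The case $L=1$ is Arak's solution of Kolmogorov's uniform approximation problem.
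\end{abstract}

\section{Introduction and motivations}

The tail $\PP(|X_t|>\eps)$ of a L\'evy process $X$ is rarely explicit, and it is commonly studied or simulated by replacing $X$ with a process that has finitely many jumps. The probabilities of interest are often very small, so an additive error bound says little about them. We ask how small the \emph{relative} error can be made, and how far into the tails, when nothing is assumed on $X$.

Formally, for a finite measure $\nu$ let $e(\nu)$ be the law with characteristic function $\exp\int(e^{iuy}-1)\nu(dy)$. Let $\CP(\lambda)$ be the set of translates of the laws $e(\nu)$ with $\nu(\R)\le\lambda$. For two laws $P,Q$ on $\R$ and $L\ge1$, set
\begin{equation}\label{dL}
d_L(P,Q):=\sup_I\frac{|P(I)-Q(I)|}{P(I)+e^{-L}},
\end{equation}
where $I$ ranges over all half-lines. Up to a factor $2$, this controls the relative error on every tail of probability at least $e^{-L}$. For bounded $L$ it is equivalent to the Kolmogorov distance.

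Small-time expansions of the tails of $X$ are given in \cite{FH} for smooth L\'evy densities. Duval and Mariucci \cite{DM}, whose work is our starting point, obtain non-asymptotic bounds on $\PP(|X_t|>\eps)-t\nu(|y|>\eps)$ when the L\'evy density is dominated near zero by a stable one. Their stated motivation is to measure the accuracy of compound Poisson and Gaussian approximations. That accuracy is studied in \cite{AH,AR,CDM}, and \cite{KOT} improves it by matching moments. These approximation bounds are additive and depend on the L\'evy measure.

Bounds that hold for all laws belong to another line of work. Kolmogorov \cite{K} proved that every $n$-fold convolution $F^n$ is close to an infinitely divisible law in Kolmogorov distance, uniformly in $F$. After contributions of Prokhorov, Meshalkin and Le Cam, Arak found the exact rate $n^{-2/3}$; see \cite{A,AZ} and the survey \cite{CN}. This theorem gives no relative accuracy for probabilities below $n^{-2/3}$. The non-uniform refinements discussed in \cite{GZ} gain a factor for narrow sets, but not for half-lines. Relative errors are classical under Cram\'er-type conditions \cite{P}. To our knowledge, no bound on the relative error in the far tails that holds for all $F$ was available.

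Our main contribution is such a bound, for L\'evy processes and for random walks, together with matching lower bounds. No moment, symmetry, regularity or non-lattice condition is required.

Section \ref{Main} states and discusses the results. Section \ref{Proofs} derives them from several lemmas, which are proved in Appendix \ref{App}.

\section{Non-asymptotic approximations}\label{Main}

Throughout, $c$ and $C$ are positive absolute constants.

\subsection{L\'evy processes}

\begin{theorem}\label{T1}
Let $X$ be any real L\'evy process, $t>0$ and $\lambda\ge4$. There is a compound Poisson process with drift $Y$, with at most $\lambda$ expected jumps on $[0,t]$, such that
\[
d_L\big(\mathcal L(X_t),\mathcal L(Y_t)\big)\le C\,\frac{L^2}{\lambda},\qquad\forall\ 1\le L\le\sqrt\lambda/2.
\]
In particular, for every $\eps>0$ such that $T:=\PP(|X_t|>\eps)\ge e^{1-\sqrt\lambda/2}$,
\[
\bigg|\frac{\PP(|Y_t|>\eps)}{\PP(|X_t|>\eps)}-1\bigg|\le C\,\frac{\log^2(e/T)}{\lambda}.
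\]
\end{theorem}

The same process $Y$ serves at all levels, and $X$ may have a Brownian component.

\subsection{Random walks}

Define $\mathcal R(n,L):=\sup_F\inf_Dd_L(F^n,D)$, where $F$ ranges over all laws on $\R$ and $D$ over all infinitely divisible laws.

\begin{theorem}\label{T2}
Let $n\ge3$ and $1\le L\le\sqrt n/(\log n)^{1500}$. For every law $F$ there is $D\in\CP(n)$ such that
\[
d_L(F^n,D)\le C\Big(\frac{L^2}{n}\Big)^{2/3}.
\]
\end{theorem}

The next result identifies exactly how far into the tails a universal approximation can reach.

\begin{theorem}\label{T3}
For $1\le L\le c\sqrt n$ we have $\mathcal R(n,L)\le C(L^2/n)^{1/16}$. For a sequence $L=L(n)\ge1$,
\[
\mathcal R(n,L)\to0\quad\text{if and only if}\quad L=o(\sqrt n).
\]
\end{theorem}

\subsection{Lower bounds}

Write $L_x:=L^2/(L+\log x)$, so that $L/2\le L_x\le L$ when $L\ge\log x$.

\begin{theorem}\label{T4}
Let $\lambda$ and $n$ be larger than an absolute constant.
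\begin{itemize}
\item If $1\le L\le\sqrt\lambda/2$, then $d_L(\mathcal N(0,1),D)\ge cL_\lambda^2/\lambda$ for every $D\in\CP(\lambda)$.
\item If $1\le L\le\sqrt n/4$ and $F$ is the Bernoulli law with parameter $L_n^{1/3}n^{-2/3}$, then $d_L(F^n,D)\ge c(L_n^2/n)^{2/3}$ for every infinitely divisible $D$.
\end{itemize}
\end{theorem}

\subsection{Discussion}

\noindent\textbf{Optimality of the results.} By Theorem \ref{T4}, Theorem \ref{T1} has the exact order in both parameters for $L\ge\log\lambda$, and
\[
\mathcal R(n,L)\asymp(L^2/n)^{2/3},\qquad\log n\le L\le\sqrt n/(\log n)^{1500}.
\]
For smaller $L$ our bounds match only up to a power of the logarithm, although Theorem \ref{T2} is sharp for bounded $L$ by Arak's lower bound \cite{AZ}. For $L$ within a power of $\log n$ of $\sqrt n$ we obtain the threshold but not the exact rate. We have not tried to reduce the exponent $1500$, and we make no claim about the cost of computing the approximations.

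\medskip
\noindent\textbf{Strategy of the proofs.} We first move $F$ slightly and set aside a part of small mass, which is treated as Poisson jumps. What remains is a linear image of a law on $\{-1,0,1\}^r$, with $r\le\log^2n$, that has no outliers in any direction. Exponential tilting applies to it whatever the tails of $F$ were. We then split this law into layers and build a L\'evy measure on $\Z^r$ layer by layer, so that the two Laplace transforms nearly agree. Finally, although the transforms need not decay, only $O(\log^4n)$ dyadic scales contribute to the Fourier inversion.

Several ideas are borrowed. The separation of rare summands goes back to Kolmogorov. The use of arithmetic structure forced by a large concentration function is due to Arak, and we extract it with dissociated sets, as in Tao and Vu \cite{TV}. Lemma \ref{peel} is a version of the outlier removal theorem of Dunagan and Vempala \cite{DV}. Matching moments through an integer shift, and the extremal role of the binomial law, come from the work of Meshalkin and Presman (see \cite{AZ,CN}). The proofs themselves use only textbook tools, such as the Berry--Esseen inequality.

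\subsection{Examples}

\begin{enumerate}
\item \textbf{Poisson processes.} Let $X_t$ be Poisson with mean $2\lambda$. A cutoff on the jump size that retains at most $\lambda$ expected jumps retains none. The Gaussian replacement of the remaining jumps then has an error at least $c\lambda^{-1/2}$, because of the atoms. Thus that scheme does not attain the rate of Theorem \ref{T1}, even for $L=1$.
\item \textbf{Bounded summands.} For a fixed bounded law with non-zero skewness, the normal approximation has vanishing relative error up to $o(n^{1/6})$ standard deviations \cite{P}, that is, for $L=o(n^{1/3})$. Theorem \ref{T3} reaches $L=o(\sqrt n)$, also for laws that have no moments and depend on $n$.
\end{enumerate}

\section{Proofs}\label{Proofs}

\subsection{Preliminaries}

We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$. Products of measures are convolutions, $\check U$ is the reflection of $U$, and $\hat U$ is its characteristic function. We set $M_U(\theta)=\int e^{\theta y}U(dy)$ and $U^\theta(dy)=e^{\theta y}U(dy)/M_U(\theta)$; an exponent $\pm\theta$ always denotes this tilt. It suffices to take open half-lines in \eqref{dL}, and for all laws $P,Q,R$,
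\begin{equation}\label{tri}
d_L(PR,QR)\le d_L(P,Q),\qquad1+d_L(P,R)\le(1+d_L(P,Q))(1+d_L(Q,R)).
\end{equation}
If $\supp U$ has diameter at most $1/|\theta|$, then $U^\theta\ge U/e$, and therefore
\begin{equation}\label{tiltcf}
1-|\widehat{U^\theta}(u)|^2\ge e^{-2}(1-|\hat U(u)|^2).
\end{equation}

\begin{lemma}\label{poi}
Let $F=(1-q)U+qV$ with $nq\le m$ and $3\le m\le\sqrt n$. Let $(\pi_k)$ be the Poisson weights of mean $nq$. Let $Q_k$ be laws such that $d_L(V^kU^{n-k},Q_k)\le\delta$ whenever $|k-nq|\le m/2$, where $\delta\lesssim1$. Then
\[
d_L\Big(F^n,\sum_k\pi_kQ_k\Big)\lesssim\delta+\frac{mL}n+e^{L-m/10}.
\]
\end{lemma}

\begin{lemma}\label{tilt}
Let $U$ have a support of diameter $\tau>0$, set $\sigma^2=n\Var U$, and assume $\tau\sqrt L\le c\sigma$ with $c$ small. Let $P=U^{n'}$ with $n/2\le n'\le n$, and let $G$ be a law with $M_G$ finite. Set
\[
\varphi_\theta(z)=e^{-\theta z}\1_{\theta z>0},\qquad W_\theta(dz)=e^{\theta z}(G-P)(dz)/M_P(\theta).
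\]
If $|\int\varphi_\theta(z-y)W_\theta(dz)|\le\delta/(|\theta|\sigma)$ for all $y\in\R$ and $1\le|\theta|\sigma\le3\sqrt L$, then $d_L(P,G)\lesssim\delta$.
\end{lemma}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{general}

Let $n$ exceed a large absolute constant, and set $\ell=\log n$ and $A=1000$. Fix real numbers $m,K$ with
\begin{equation}\label{par}
\ell^A\le m,\qquad m\ell^A\le K,\qquad K\ell^A\le n,\qquad m^2\ell^A\le n.
\end{equation}
Call $L$ \emph{admissible} if $1\le L\le\min(m\ell^{-A},\sqrt K)$, and define
\[
\delta(x):=\frac{mx}n+\frac{x^2}{m^2}+\frac{x^2}K.
\]
For admissible $L$ we have $1/n\le\delta(L)\le3$. Both theorems follow from the next bound.

\begin{proposition}\label{prop}
For every law $F$ there is $D\in\CP(4K)$ such that $d_L(F^n,D)\lesssim\delta(L)$ for all admissible $L$.
\end{proposition}

Its proof uses three lemmas. For a random vector $k\in\Z^r$ with law $U$, and $\zeta\in\CC^r$, write
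\[
M_U(\zeta)=\E e^{\ip\zeta k},\qquad\Var_U(\zeta)=\E|\ip\zeta{k-\E k}|^2,\qquad\osc_U(\zeta)=\max_{k,k'\in\supp U}|\ip\zeta{k-k'}|,
\]
where the pairing is bilinear.

\begin{lemma}\label{struct}
For every law $F$ there is a law $F'=(1-q)U+qV$, with $nq\le m$, such that $d_L(F^n,F'^n)\lesssim1/n$ for all admissible $L$, and the following holds. The law $U$ is that of $y_0+\ip gk$, where $g\in\R^r$, $r\le\ell^2$, and $k$ is a random vector in $\{-1,0,1\}^r$ whose law we also call $U$. With
\[
v(\zeta):=n\Var_U(\zeta),\qquad\psi(u):=n(1-|M_U(iug)|^2),
\]
\begin{itemize}
\item[(a)] $\osc_U(\zeta)^2\le\ell^9v(\zeta)/m$ for all $\zeta\in\CC^r$;
\item[(b)] if $\psi(u)\le\ell^2$, there is $\omega\in ug+2\pi\Z^r$ with $v(\omega)\lesssim\ell^2$.
\end{itemize}
\end{lemma}

Translating $F$, we take $y_0=0$. We identify a law on $\Z^r$ with its image under $k\mapsto\ip gk$ when we tilt it by a real $\theta$ or apply $d_L$. Set
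\[
\sigma^2=v(g),\qquad\tau=\osc_U(g),\qquad\mathcal D=\{\zeta\in\CC^r:v(\zeta)\le m\ell^{3-A}\}.
\]
By (a),
\begin{equation}\label{small}
\osc_U(\zeta)\le\ell^{6-A/2}\quad\text{on }\mathcal D,\qquad\tau\sqrt L\le\ell^{6-A/2}\sigma\quad\text{for admissible }L.
\end{equation}
In the next two lemmas $\sigma>0$.

\begin{lemma}\label{four}
Let $n/2\le n'\le n$, and let $G$ be a law on $\Z^r$ with $M_G$ finite and with the following properties.
\begin{itemize}
\item[(i)] On $\mathcal D$, $M_G=M_U^{n'}e^\Delta$ with $\Delta(\zeta)\lesssim\ell^{200}\delta(v(\zeta))$. On $\mathcal D\cap\CC g$, $\Delta(\zeta)\lesssim\delta(v(\zeta))$.
\item[(ii)] For real $\theta$ with $\theta g\in\mathcal D$, and all $u\in\R$, $|M_G((\theta+iu)g)|\le M_G(\theta g)e^{-c\min(\psi(u),\ell^2)}$.
\item[(iii)] For these $\theta$, $G^\theta$ gives mass at least $1-e^{-n}$ to a translate of $\{\ip gk:k\in\Z^r,\|k\|_\infty\le n^3\}$.
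\end{itemize}
Then $d_L(U^{n'},G)\lesssim\delta(L)$ for all admissible $L$.
\end{lemma}

\begin{lemma}\label{build}
There are $s\in\Z^r$ and a positive measure $\nu$ on $\Z^r$, of mass at most $3K$, such that the translate $G$ of $e(\nu)$ by $s$ satisfies (i)--(iii) with $n'=n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose $\sigma>0$ and take $G$ from Lemma \ref{build}. For an integer $j\le2m$, the law $U^n\check U^j=U^{n-j}(U\check U)^j$ satisfies (i)--(iii) with $n'=n-j$. Indeed, $\Delta(\zeta)=j\log(M_U(\zeta)M_U(-\zeta))\lesssim mv(\zeta)/n$, (ii) follows from \eqref{tiltcf}, and (iii) is clear. Two applications of Lemma \ref{four}, with \eqref{tri}, give
\[
d_L\big(V^jU^{n-j},(V\check U)^jG\big)\lesssim\delta(L).
\]
If $\sigma=0$, then $U$ is the unit mass at $0$ and this holds with $G=U$. By Lemma \ref{poi}, $D=e(nqV\check U)G\in\CP(4K)$ satisfies $d_L(F'^n,D)\lesssim\delta(L)$. Lemma \ref{struct} and \eqref{tri} conclude the proof.
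\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Since $d_L\le e^L$, bounded values of $\lambda$ or $n$ are covered by enlarging $C$.

For Theorem \ref{T1}, take $K=\lambda/4$, $n=\lceil K^3\rceil$, $m=K\ell^{-A}$ and $F=\mathcal L(X_{t/n})$. For large $\lambda$, \eqref{par} holds, every $L\le\sqrt K$ is admissible, and $\delta(L)\lesssim L^2/\lambda$. The second assertion follows by taking $L=\log(e/T)$ and adding the two tails.

For Theorem \ref{T2}, let $N=n/L^2\ge\ell^{3A}$, $m=LN^{1/3}$ and $K=n\ell^{-A}$. As $m^2/n=N^{-1/3}$, \eqref{par} holds and $L$ is admissible. Finally, $\delta(L)=2N^{-2/3}+\ell^A/N\le3N^{-2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

As $d_L$ increases with $L$, the necessity of $L=o(\sqrt n)$ follows from Theorem \ref{T4}. It remains to prove the upper bound when $N=n/L^2$ is large.

Set $m=LN^{1/4}$ and $q=m/n$. Write $F=(1-q)U+qV$ with $V=(V_-+V_+)/2$, where $V_-$ and $V_+$ are the normalized lowest and highest portions of $F$ of mass $q/2$. Translate $F$ so that $U$ is centered. Let $\tau$ be the diameter of $\supp U$, and $\sigma^2=n\Var U$. By Lemma \ref{poi}, $D=e(mV)e(nU)$ is a suitable approximation once we show that
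\begin{equation}\label{goal}
d_L(V^kU^{n-k},V^ke(nU))\lesssim N^{-1/16},\qquad|k-m|\le m/2.
\end{equation}
This is trivial if $\tau=0$.

\paragraph{Case $\sigma^2\ge N^{1/4}L\tau^2$.} Let $P=U^{n-k}$ and $G=e(nU)$. For complex $|z|\le6\sqrt L/\sigma$ we have $M_U(z)-1\lesssim L/n$. Hence
\[
\Delta(z):=n(M_U(z)-1)-(n-k)\log M_U(z)\lesssim(L^2+mL)/n\lesssim N^{-3/4}.
\]
Let $1\le|\theta|\sigma\le3\sqrt L$. By Cauchy's estimates, the means of $G^\theta$ and $P^\theta$ differ by $O(N^{-3/4}\sigma)$ and their variances by $O(N^{-3/4}\sigma^2)$. So the corresponding normal densities differ by $O(N^{-3/4}/\sigma)$. By the Berry--Esseen inequality, each tilted law is within Kolmogorov distance $C\tau/\sigma$ of its normal law. Now $W_\theta=e^{\Delta(\theta)}G^\theta-P^\theta$, while $\varphi_\theta$ has total variation $2$ and integral $1/|\theta|$. Thus Lemma \ref{tilt} applies with $\delta\lesssim N^{-3/4}+\tau\sqrt L/\sigma\lesssim N^{-1/8}$, and \eqref{goal} follows.

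\paragraph{Case $\sigma^2<N^{1/4}L\tau^2$.} Let $Z$ be the law with density proportional to $1/\cosh(z/\tau)$, and $\beta=N^{-1/16}$. We first show that convolution with $Z$ has little effect. For any law $R$, put $T(x)=(V^kR)(x,\infty)+e^{-L}$.

Among the $k$ variables of law $V$, the number $j$ drawn from $V_+$ has weights $b_j=\binom kj2^{-k}$. Increasing $j$ by one increases the sum stochastically by at least $\tau$. For $j\le k/2+(kLN^{1/8})^{1/2}$ we have $b_j\le(1+C\beta)b_{j+1}$. The other values of $j$ have total weight at most $e^{-2LN^{1/8}}\le\beta e^{-L}$. Hence $T(x-\tau)\le(1+C\beta)T(x)$. Iterating, $|\log(T(x-z)/T(x))|\lesssim\beta(1+|z|/\tau)$, so
\begin{equation}\label{ins}
\int T(x-z)Z(dz)=(1+O(\beta))T(x).
\end{equation}

Next, for any law $R$, the function $S(x)=(RZ)(x,\infty)$ satisfies $S^{(i)}\lesssim\tau^{-i}S$ for $i\le4$, and $S(x-z)\le eS(x)$ for $|z|\le\tau$. Let $a=\sigma^2/(n\tau^2)\le N^{1/4}L/n$, and let $E$ be the unit mass at $0$. As $U$ is centered, Taylor's formula gives $(U-E)*S\lesssim aS$ and $(U-E)^2*S\lesssim a^2S$. Also $e(U)-U=\sum_{i\ge2}(U-E)^i/i!$. In a convolution containing $Z$, replacing a factor $U$ by $e(U)$ therefore multiplies each right tail by $1+O(a^2)$, and inserting a factor $e(U)$ multiplies it by $1+O(a)$. The right tails of $V^kU^{n-k}Z$ and $V^ke(nU)Z$ thus have ratio $1+O(na^2+ma)=1+O(N^{-1/2})$. With \eqref{ins} and the same argument for left tails, this gives \eqref{goal}.\qed

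\subsection{Proof of Theorem \ref{T4}}

\begin{lemma}\label{trunc}
Let $L^*=L+\log n$, and let $P$ be centered with $M_P(\pm\sqrt{L^*}/\sigma)\le e^{L^*}$ for some $\sigma>0$. Let $D$ be infinitely divisible with $d_L(P,D)\le\delta$, where $n^{-2}\le\delta\le c$. Set $Y=3\sigma\sqrt{L^*}$ and $\theta_0=L/(9Y)$. Let $D'$ be obtained from $D$ by deleting the jumps of modulus larger than $2Y$. Then
\begin{equation}\label{mgf}
\log M_{D'}(\theta)-\log M_P(\theta)=O(\delta),\qquad|\theta|\le\theta_0.
\end{equation}
If moreover $\theta_0\le1$ and $P$ is carried by a translate of $\Z$, then $D'$ tilted by $\theta_0$ gives mass $O(\delta/\theta_0)$ to the complement of that translate.
\end{lemma}

Here $n$ need not be an integer. Below, $\delta=\max(d_L(P,D),n^{-2})$, $\theta=\theta_0/2$, and $\nu$ is the L\'evy measure of $D'$. Note that $\theta^2\asymp L_n/\sigma^2$. Both claimed bounds are of larger order than $n^{-2}$, so it suffices to bound $\delta$ from below. We may assume that $\delta$ is small.

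\paragraph{The Gaussian law.} Take $\sigma=1$ and $n=\lambda$, and let $f(y)=\cosh(\theta y)-1$. Since $\cosh(2\theta y)-1=2f^2+4f$, \eqref{mgf} at $\pm\theta$ and $\pm2\theta$ gives $\int fd\nu=\theta^2/2+O(\delta)$ and $\int f^2d\nu=O(\delta)$. As $\nu(\R)\le\lambda$, the Cauchy--Schwarz inequality yields $\theta^2\lesssim\sqrt{\lambda\delta}$, as claimed.

\paragraph{The binomial law.} Let $p=L_n^{1/3}n^{-2/3}$ and $\sigma^2=np$. Then $L^*\le\sigma^2$, and the centered binomial law satisfies $\log M(z)\le\sigma^2z^2$ for $|z|\le1$. We apply Lemma \ref{trunc} and then undo the centering. Here $\theta_0\le1$ and $\theta^2\asymp np^2=(L_n^2/n)^{1/3}$. Suppose that $\delta\le c_1\theta^4$ with $c_1$ small.

By the last assertion of the lemma, the characteristic function of the tilted law is $1+O(\delta/\theta)$ at all points $2\pi j$, $j\in\Z$. Hence $D'$ has no Gaussian part, and $\int(1-\cos2\pi jy)e^{\theta_0y}\nu(dy)\lesssim\delta/\theta$. Averaging over $j$ and using Fatou's lemma,
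\begin{equation}\label{off}
\int_{\R\setminus\Z}e^{\theta_0y}\nu(dy)\lesssim\delta/\theta.
\end{equation}
So $\nu$ is finite and $D'$ is a translate of $e(\nu)$ by some $s$. We have $s\in\Z$, since otherwise \eqref{off} would give $\Z$ a tilted mass $O(\delta/\theta)$.

The binomial law has $\log M(z)=\sum_{k\ge1}\nu_k(e^{zk}-1)$ for $|z|\le1$, with $\nu_k=n(-1)^{k+1}k^{-1}(p/(1-p))^k$. Let $f(y)=\sum_{|a|\le2}c_ae^{a\theta y}$ have bounded coefficients and $f(0)=0$. Then \eqref{mgf} gives
\begin{equation}\label{test}
sf'(0)+\int fd\nu=\sum_{k\ge1}\nu_kf(k)+O(\delta).
\end{equation}

If $s\le0$, take $f(y)=(e^{\theta y}-1)(e^{\theta y}-e^\theta)$. It has $f'(0)<0$, and it is negative only on $(0,1)$, where it is $O(\theta^2)$. By \eqref{off}, the left side of \eqref{test} is at least $-C\theta\delta$. The right side is at most $-cnp^2\theta^2+C\delta$, since the term $k=2$ dominates. Thus $\delta\ge c\theta^4$.

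If $s\ge1$, take $f(y)=e^{-2\theta y}\prod_{k=-1}^2(e^{\theta y}-e^{\theta k})$. It has $f'(0)\ge c\theta^4$, and it is negative only on $(-1,0)\cup(1,2)$, where it is $O(\theta^4)$. The left side of \eqref{test} is at least $c\theta^4-C\theta^3\delta$, and the right side is $O(np^3\theta^4+\delta)$. As $np^3=L_n/n\le n^{-1/2}$, again $\delta\ge c\theta^4$. Both cases are impossible when $c_1$ is small.\qed

\appendix
\section{Technical lemmas and additional proofs}\label{App}

\subsection{Proof of Lemma \ref{poi}}

We have $F^n=\sum_kb_kV^kU^{n-k}$ with binomial weights $b_k$. By Bernstein's inequality, for $x\le m/2$ both $(b_k)$ and $(\pi_k)$ give mass at most $2e^{-2x^2/(5m)}$ to $\{|k-nq|>x\}$. So the indices with $|k-nq|>m/2$ contribute $O(e^{-m/10})$ to the error on any half-line $I$. For the other indices,
\[
\log\frac{b_k}{\pi_k}=\sum_{i<k}\log\Big(1-\frac in\Big)+(n-k)\log(1-q)+nq=\frac{k-(k-nq)^2}{2n}+O\Big(\frac{m^3}{n^2}\Big).
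\]
Hence $\pi_k-b_k\lesssim b_k(m+(k-nq)^2)/n\lesssim b_k$. Replacing $b_k$ by $\pi_k$ costs $O(mL/n)F^n(I)$ for the indices with $(k-nq)^2\le5mL$, and $O(me^{-L}/n)$ for the rest. Replacing then $V^kU^{n-k}$ by $Q_k$ costs $O(\delta)(F^n(I)+e^{-L})$.\qed

\subsection{Proof of Lemma \ref{tilt}}

We may assume that $U$ is centered. Let $\Lambda=\log M_P$ and $\theta_1=3\sqrt L/\sigma$. For $0\le\theta\le\theta_1$ we have $\sigma^2/4\le\Lambda''(\theta)\le2\sigma^2$, and $P^\theta$ is within Kolmogorov distance $C\tau/\sigma$ of $\mathcal N(\Lambda'(\theta),\Lambda''(\theta))$. Given $y\ge0$, choose $\theta\in[1/\sigma,\theta_1]$ with $\Lambda'(\theta)$ closest to $y$. The hypothesis reads
\[
|(G-P)(y,\infty)|\le\delta\Omega,\qquad\Omega:=e^{\Lambda(\theta)-\theta y}/(\theta\sigma).
\]
We claim that $\Omega\lesssim P(y,\infty)+e^{-L}$.
\begin{itemize}
\item If $\Lambda'(\theta)=y$, then $P^\theta(y,y+1/\theta]\ge c/(\theta\sigma)$ because $\theta\tau$ is small. Hence $P(y,\infty)\ge c\Omega$.
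\item If $y<\Lambda'(1/\sigma)\le2\sigma$, then $\Omega\le e$ and $P(y,\infty)\ge c$.
\item If $y>\Lambda'(\theta_1)$, then $\log\Omega\le-\int_0^{\theta_1}s\Lambda''(s)ds\le-L$.
\end{itemize}
Left tails with $y\le0$ are symmetric. Every other open half-line has $P$-probability at least $c$, and the error on its complement is $O(\delta)$ by the preceding bounds and a passage to the limit.\qed

\subsection{Removal of outliers}

From here to the end of Section \ref{Abuild}, we use the notation of Section \ref{general}.

\begin{lemma}\label{peel}
Let $Q$ be a law on $\{-1,0,1\}^r$, with $r\le\ell^2$, and let $1/n\le p\le1/2$. Then $Q=(1-q)Q'+qV$, with $q\le p$ and $\osc_{Q'}(\zeta)^2\le16\ell^5\Var_{Q'}(\zeta)/p$ for all $\zeta\in\CC^r$.
\end{lemma}

\begin{proof}
Put $x_k=(1,k)$, $\gamma=e^{-\ell^3}$ and $B=2\ell^5/p$. For a measure $0\le\mu\le Q$ of mass $|\mu|$, let $S_\mu=\gamma\,\mathrm{Id}+\int x_kx_k^{\top}\mu(dk)$. Choose $\mu$ minimizing $\log\det S_\mu-B|\mu|$. Comparison with $Q$ gives
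\[
B(1-|\mu|)\le\log\det S_Q-\log\det S_\mu\le2\ell^5,
\]
so $q:=1-|\mu|\le p$. Set $Q'=\mu/|\mu|$. For $k\in\supp\mu$, differentiating in $\mu(\{k\})$ gives $x_k^\top S_\mu^{-1}x_k\le B$. Thus $\ip a{x_k}^2\le Ba^\top S_\mu a$ for all $a\in\R^{r+1}$.

It suffices to treat real $\zeta$ in the span $E$ of the differences of points of $\supp\mu$. Taking $a=(-\ip\zeta{\E_{Q'}k},\zeta)$, we get
\[
\osc_{Q'}(\zeta)^2\le4B\big(\Var_{Q'}(\zeta)+\gamma(r+1)\|\zeta\|_2^2\big).
\]
A basis of $E$ made of such differences has Gram determinant at least $1$, and its singular values are at most $2r$. Hence $\|\zeta\|_2\le(2r)^r\osc_{Q'}(\zeta)$. As $4B\gamma(r+1)(2r)^{2r}\le1/2$ for large $n$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{struct}}

Let $\eta=m/(n\ell^3)$ and $r_1=\lceil40\ell\rceil$. A \emph{cube of rank $j$} is a set $\{y_0+\ip gk:k\in\{-1,0,1\}^j\}$. We may assume that $F$ has finite support, because changing $F$ by $e^{-n}$ in Kolmogorov distance changes $F^n$ by at most $ne^{-n}\le e^{-L}/n$.

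\paragraph{Step 1: rounding.} Let $h\ge0$ be minimal such that $F$ gives mass at least $1-\eta$ to the closed $h$-neighborhood of a cube of rank $r_1$. The minimum exists, as it is the least of finitely many distances from a point to a linear subspace. Adding $O(\ell)$ generators $h2^{-i}$, we can move each point of this neighborhood by at most $h/(8n)$ into a cube $\mathcal S$ of rank $r_0\lesssim\ell$. Let $F'$ be the resulting law; if $h=0$, take $F'=F$. If $h>0$, and $S$ has law $F^n$, the bound on $d_L(F^n,F'^n)$ follows from
\begin{equation}\label{anti}
\PP(|S-x|\le h/8)\lesssim n^{-1}\big(\PP(S>x)+e^{-L}\big),\qquad x\in\R,
\end{equation}
and its mirror image.

To prove \eqref{anti}, take independent variables $\xi_i,\xi_i'$ of law $F$ and fair coins $\epsilon_i\in\{0,1\}$. Put $d_i=|\xi_i-\xi_i'|$ and realize $S$ as $\sum_{i\le n}(\min(\xi_i,\xi_i')+\epsilon_id_i)$. Scan the indices in order and form groups as follows. Add $i$ to the current group if $d_i$ is farther than $h/2$ from every $\{-1,0,1\}$-combination of the $d_j$ already in it. Start a new group when the current one has $r_1$ members.

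By minimality of $h$, each index is accepted with conditional probability at least $\eta$ (condition also on $\xi_i'$). Since $n\eta\ge8\lceil L\rceil r_1$, Chernoff's bound shows that $\lceil L\rceil$ groups are completed, except with probability $e^{-n\eta/8}\le e^{-L}/n$. Within a group, every nontrivial $\{-1,0,1\}$-combination of the $d_i$ has modulus larger than $h/2$.

Condition on the $\xi_i,\xi_i'$, fix one of these groups, and fix the coins outside it. At most one configuration of its coins gives $|S-x|\le h/8$. If that configuration has at least $r_1/4$ zeros, changing any nonempty set of them to ones gives $S>x$. So the event that $|S-x|\le h/8$ and this group has at least $r_1/4$ zeros has conditional probability at most $(2^{r_1/4}-1)^{-1}$ times that of $\{S>x\}$. By Hoeffding's inequality, all $\lceil L\rceil$ groups have fewer than $r_1/4$ zeros with probability at most $e^{-r_1L/8}\le e^{-L}/n$. Summing over the groups gives \eqref{anti}.

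\paragraph{Step 2: coordinates.} Call a family of reals \emph{dissociated} if no nontrivial $\{-1,0,1\}$-combination vanishes. Let $d=\lfloor\ell^2\rfloor$. No $d$ elements of $\mathcal S-\mathcal S$ are dissociated, since their subset sums take at most $(4d+1)^{r_0}<2^d$ values.

Start with $\mu=F'|_{\mathcal S}$. For $u\in\R$ and an arc $\mathcal A\subset\R/2\pi\Z$ of length $d^{-2}$, call $(u,\mathcal A)$ \emph{coherent} if $\mu\{y:uy\notin\mathcal A\}\le2\eta$. Suppose that, for some coherent pair, a point $y\in\supp\mu$ has $uy$ farther than $1/d$ from $\mathcal A$. Then record this point, restrict $\mu$ to $\{y:uy\in\mathcal A\}$, and repeat.

This happens fewer than $d$ times. Otherwise, let $y_1,\dots,y_d$ be the recorded points and $u_1,\dots,u_d$ the frequencies. Some point $y_*$ survives, because $(2d+1)\eta<1$. Modulo $2\pi$, $u_i(y_i-y_*)$ is farther than $1/d$ from $0$, whereas $u_i(y_j-y_*)$ is within $d^{-2}$ of $0$ for $j>i$. So the $y_i-y_*$ would be dissociated.

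For the final $\mu$, fix $y_0\in\supp\mu$ and a maximal dissociated family $g_1,\dots,g_r$ in $\supp\mu-y_0$. Then $r<d$, and each $y\in\supp\mu$ equals $y_0+\ip g{k(y)}$ for some $k(y)\in\{-1,0,1\}^r$. Let $U$ be the law obtained by applying Lemma \ref{peel}, with $p=\eta$, to the law of $k(y)$ under $\mu/|\mu|$. The total mass discarded is at most $(2d+2)\eta\le m/n$, and (a) holds.

If $\psi(u)\le\ell^2$, there is $y'$ with $\int(1-\cos u(y-y'))U(dy)\le\ell^2/n$. The arc of length $d^{-2}$ centered at $uy'$ then misses a $U$-mass at most $C\ell^{10}/n\le\eta$, so it forms a coherent pair with $u$ for the final $\mu$. Therefore $ug_j\equiv\omega_j\pmod{2\pi}$ with $|\omega_j|\le3/d$. On $\supp U$ we have $|\ip\omega{k-k'}|\le6$, and $x^2\lesssim1-\cos x$ on $[-6,6]$. Hence $v(\omega)\lesssim\psi(u)$, which gives (b).\qed

\subsection{Proof of Lemma \ref{four}}

We check the hypothesis of Lemma \ref{tilt} for $\theta>0$; negative $\theta$ is symmetric. Write $\delta=\delta(L)$, $P=U^{n'}$ and $W=W_\theta=e^{\Delta(\theta g)}G^\theta-P^\theta$, where $\Delta(\theta g)\lesssim1$.

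If $\psi(u)\le\ell^2$, the transforms take the same values at $(\theta+iu)g$ and at $\theta g+i\omega$, with $\omega$ from Lemma \ref{struct}(b). Moreover $v(\theta g+i\omega)\le L\ell^3$, so this point lies in $\mathcal D$. If also $|u|\le1/\tau$, then $\psi(u)\asymp\sigma^2u^2$ and $(\theta+iu)g$ itself lies in $\mathcal D$. Using (i), (ii), \eqref{tiltcf} and $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, we get
\begin{equation}\label{What}
\hat W(u)\lesssim e^{-c\ell^2}+\begin{cases}\delta\,(1+\sigma^2u^2)^2e^{-c\sigma^2u^2},&|u|\le1/\tau,\\ \ell^{206}\delta\,e^{-c\psi(u)},&u\in\R.\end{cases}
\end{equation}
Both $e^{-c\psi}$ and $\mathcal K(u)=(1-\tau|u|)_+$ are nonnegative and positive definite. For every $u_0$ it follows that $\int\mathcal K(u-u_0)e^{-c\psi(u)}du\le\int\mathcal K(u)e^{-c\psi(u)}du\lesssim1/\sigma$. Summing over intervals of length $1/\tau$,
\begin{equation}\label{ess}
\int\frac{s\,e^{-c\psi(u)}}{(1+s|u|)^2}\,du\lesssim\frac\tau\sigma,\qquad0<s\le\tau.
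\end{equation}

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $s_j=2^{-j}\tau$, write $\varphi_\theta=\sum_{j\ge0}f_j$, where
\[
f_0(z)=e^{-\theta z}\chi(z/\tau),\qquad f_j(z)=e^{-\theta z}\big(\chi(z/s_j)-\chi(z/s_{j-1})\big),\quad j\ge1.
\]
For $j\ge1$, $f_j$ is nonnegative and supported in $[s_j,4s_j]$. Integration by parts gives
\[
\hat f_0(u)\lesssim|\theta+iu|^{-1}(1+\tau|u|)^{-2},\qquad\hat f_j(u)\lesssim s_j(1+s_j|u|)^{-2}.
\]
We use Fourier inversion with \eqref{What} and \eqref{ess}. The terms $e^{-c\ell^2}$ are negligible, because $\delta\ge1/n$ and $1/(\theta\tau)\le\sigma/\tau\le\sqrt n$. This yields
\begin{equation}\label{pieces}
\int f_0(z-y)W(dz)\lesssim\frac\delta{\theta\sigma}+\ell^{206}\delta\frac\tau\sigma,\qquad\int f_j(z-y)W(dz)\lesssim\ell^{206}\delta\frac\tau\sigma\quad(j\ge1).
\end{equation}

It remains to count the relevant $j$. By (iii), up to a mass $O(e^{-n})$, $|W|$ is carried by two sets of the form $\{b+\ip gk:k\in\Z^r,\|k\|_\infty\le n^3\}$. Put $T=\lceil\ell^4\rceil$ and suppose that such a set meets $y+[s_j,4s_j]$ for $4T$ values of $j$. Choose $T$ of these values in one class modulo $4$, and corresponding points $z_1,\dots,z_T$. The positive numbers $z_i-y$ have successive ratios at least $4$, so their $2^T$ subset sums are distinct. But these sums take at most $(T+1)(2Tn^3+1)^r<2^T$ values, a contradiction.

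So we need \eqref{pieces} for only $O(\ell^4)$ indices. All the others together contribute $O(e^{-n})$, since $\sum_jf_j\le1$. By \eqref{small}, $\ell^{210}\theta\tau\le1$, and the total is $O(\delta/(\theta\sigma))$.\qed

\subsection{A result for compound Poisson exponents}

Set $\rho=\ell^{14}$. The next lemma realizes a cubic polynomial with a dominant positive quadratic part by an integer shift and integer jumps.

\begin{lemma}\label{absorb}
Let $E\subset\R^r$, $r\le\ell^2$, be a subspace with a Euclidean norm $|\cdot|$, spanned by integer vectors of norm at most $1$. Denote the dual norm, also on complex functionals, by $|\cdot|$. Let $T\ge\rho^3$, and let $f$ be a real polynomial given for real $\zeta\in E^*$ by
\[
f(\zeta)=\ip\zeta a+\tfrac T2|\zeta|^2+f^{(2)}(\zeta)+f^{(3)}(\zeta).
\]
Here $a\in E$, $f^{(i)}$ is homogeneous of degree $i$, $f^{(2)}(\zeta)\lesssim T|\zeta|^2/\rho$ and $f^{(3)}(\zeta)\lesssim T|\zeta|^3$. Then there are $s\in E\cap\Z^r$ and a positive measure $\nu$ on $\{k\in E\cap\Z^r:|k|\le4\rho\}$, of mass at most $T$, such that for complex $|\zeta|\le1/\rho$,
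\[
f(\zeta)=\ip\zeta s+\int(e^{\ip\zeta k}-1)\nu(dk)+O(T\rho^4|\zeta|^4).
\]
\end{lemma}

\begin{proof}
Let $d=\dim E\ge1$. Every point of $E$ is within distance $d$ of $E\cap\Z^r$. So we can choose $e_1,\dots,e_d\in E\cap\Z^r$ within distance $d$ of $\rho$ times an orthonormal basis. Put $z_i=\ip\zeta{e_i}$ and $T'=T/\rho^2\ge\rho$. The map $\zeta\mapsto z/\rho$ is within $d^{3/2}/\rho$ of an isometry. After rounding the linear coefficients,
\[
f=\sum_is_iz_i+\frac{T'}2\sum_iz_i^2+Q(z),\qquad s_i\in\Z,
\]
where $Q$ has monomials of degrees $1$ to $3$, with coefficients $O(T'd^{3/2}/\rho)$.

Let $\mathcal Y=\{y\in\Z^d:0<\|y\|_1\le3\}$ and $\beta=T'/\sum_{y\in\mathcal Y}y_1^2\ge cT'/d^2$. By symmetry, $\beta\sum_{\mathcal Y}(e^{\ip zy}-1)$ agrees with $\frac{T'}2\sum z_i^2$ through degree $3$. Now put $x_i=e^{z_i}-1$, substitute $z_i=x_i-x_i^2/2+x_i^3/3+\cdots$ in $Q$, and keep the terms of degree at most $3$ in $x$. Expanding them shows that $Q$ agrees through degree $3$ with $\sum_{\mathcal Y}\beta_y(e^{\ip zy}-1)$, where $|\beta_y|\le CT'd^{9/2}/\rho\le\beta$.

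Take $s=\sum s_ie_i$, and give $\sum y_ie_i$ the weight $\beta+\beta_y\ge0$. The total mass is at most $CT'd^3\le T$. Taylor's formula gives the remainder.
\end{proof}

\subsection{Proof of Lemma \ref{build}}\label{Abuild}

We write $v=v(\zeta)$. Error bounds are for $\zeta\in\mathcal D$ unless stated otherwise.

\paragraph{Step 1: layers.} Let $H=\ell^{55}$ and $p_j=2^{j-1}mH/n$ for $1\le j\le J$, where $J\lesssim\ell$ is the largest index with $np_J\le K$. Put $U_0=U$. To obtain $U_j$ from $U_{j-1}$, first discard the points with $|\ip g{k-\E_Uk}|>3\sigma/\sqrt{np_j}$ and renormalize. Then apply Lemma \ref{peel} with $p=p_j/2$. By induction and Chebyshev's inequality,
\[
U_{j-1}=(1-q_j)U_j+q_jV_j,\qquad q_j\le p_j,\qquad U_j\le2U,
\]
where we take $V_j=U_j$ if $q_j=0$. Use the subscript $j$ for quantities relative to $U_j$. For $j\ge1$,
\begin{equation}\label{norm}
\osc_j(\zeta)^2\le|\zeta|_j^2:=\frac{\ell^6\Var_j(\zeta)}{p_j}\le\frac{2\ell^6v}{np_j},\qquad\osc_J(g)^2\lesssim\frac{\sigma^2}K.
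\end{equation}
After an integer translation, which only affects $s$, we may assume $0\in\supp U_J$. Then $|\cdot|_j$ is a Euclidean norm on the dual of $E_j=\operatorname{span}\supp U_j$, and the points of $\supp U_j$ have dual norm at most $1$. On $\mathcal D$ we have $|\zeta|_j\le1/\rho$.

Set $\kappa_j=\log M_j$ and
\[
\Pi_j=M_{V_j}(\zeta)M_j(-\zeta)-1,\qquad B_j=M_j(\zeta)M_j(-\zeta)-1,\qquad a_j=\frac{M_{V_j}(\zeta)}{M_j(\zeta)}-1.
\]
Since $M_{j-1}=M_j(1+q_ja_j)$ and $\Pi_j=a_j+(1+a_j)B_j$,
\[
\kappa_{j-1}=\kappa_j+q_j\Pi_j+R_j,\qquad R_j:=\log(1+q_ja_j)-q_ja_j-q_j(1+a_j)B_j.
\]
From each layer we reserve a few summands, whose variance will absorb the remainders. Let
\[
T_j=\rho^3(1+np_j^2),\qquad n_j=\ell^6T_j/p_j,\qquad N_j=n-n_1-\dots-n_j,\qquad N_0=n.
\]
These need not be integers. By \eqref{par}, $N_J\ge n/2$ and $\sum T_j\le K/2$. Write $R_{J+1}(\zeta):=\ip\zeta{\E_Jk}$. Iterating the identity above,
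\begin{equation}\label{dec}
n\kappa_0=\sum_{j=1}^JN_{j-1}q_j\Pi_j+\sum_{j=1}^Jf_j+N_J(\kappa_J-R_{J+1})+n(R_1+q_1B_1),
\end{equation}
where $f_j=n_j\kappa_j+N_jR_{j+1}-\1_{j=1}nq_1B_1$. The first sum is exactly the exponent of the L\'evy measure $\sum_jN_{j-1}q_jV_j\check U_j$, whose mass is at most $2K$. We treat the three other terms in turn.

\paragraph{Step 2: the terms $f_j$.} On the complex ball $|\zeta|_j\le1/4$ we have $\Var_j(\zeta)\le p_j$ and $B_j\lesssim p_j$. If $j<J$, we also have $a_{j+1}\lesssim1$ and $B_{j+1}\lesssim p_j$ there. So, apart from a linear term when $j=J$, the function $f_j-n_j\kappa_j$ is holomorphic and $O(np_j^2)=O(T_j/\rho^3)$ on this ball, and it vanishes at $0$.

The function $n_j\kappa_j$ has quadratic part $T_j|\zeta|_j^2/2$ for real $\zeta$. By \eqref{norm}, its cubic part is $O(T_j|\zeta|_j^3)$ and its fourth-order remainder is $O(T_j|\zeta|_j^4)$. By Cauchy's estimates, Lemma \ref{absorb} applies to the third-order Taylor polynomial of $f_j$. Thus $\sum_jf_j$ is realized by an integer shift and a L\'evy measure of mass at most $K/2$, with error of order
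\[
\sum_jT_j\rho^4|\zeta|_j^4\lesssim\ell^{110}v^2\sum_j\Big(\frac1{(np_j)^2}+\frac1n\Big)\lesssim\frac{v^2}{m^2}+\frac{v^2}K.
\]

\paragraph{Step 3: the last layer.} Let $b=\lceil n/K\rceil$, let $S,S',S''$ be independent with law $U_J^b$, and let $Q$ be the law of $2S-S'-S''$. Because $2^2+2=2^3-2=6$,
\[
\log M_Q(\zeta)=b\big(\kappa_J(2\zeta)+2\kappa_J(-\zeta)\big)=6b(\kappa_J-R_{J+1})(\zeta)+O\big(b\osc_J(\zeta)^2\Var_J(\zeta)\big).
\]
Also $\log M_Q\lesssim v/K\le1$, so $M_Q-1=\log M_Q+O(v^2/K^2)$. The L\'evy measure $N_JQ/(6b)$ has mass at most $K/6$. It realizes the third term of \eqref{dec} with error $O(v\osc_J(\zeta)^2+v^2/K)$. By \eqref{norm}, this is $O(\ell^6v^2/K)$ in general and $O(v^2/K)$ on $\CC g$.

\paragraph{Step 4: the first layer.} Let $\Gamma=nq_1V_1\check U_1$, which is already part of our L\'evy measure, and $\beta=\int k\,\Gamma(dk)$. The mass of $\Gamma$ is at most $mH$. Since $U\check U\ge q_1(1-q_1)(V_1\check U_1+\check V_1U_1)$, we have $\int\ip gk^2\Gamma(dk)\le2\sigma^2$.

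Put $o=\osc_U(\zeta)$, so that $o^2\le\ell^9v/m$ and $o\le\ell^{6-A/2}$. We have $nq_1a_1=\ip\zeta\beta+O(mHo^2)$, $a_1\lesssim o$ and $B_1\lesssim v/n$. Hence
\begin{equation}\label{first}
n(R_1+q_1B_1)=-\frac{\ip\zeta\beta^2}{2n}+O\Big(\frac{m^2H^2o^3}n+\frac{mHov}n\Big)=-\frac{\ip\zeta\beta^2}{2n}+O\Big(\frac{mv}n\Big).
\end{equation}
The main term is $O(H^2\ell^9mv/n)$, which is acceptable in the first part of (i). We must remove the logarithms on $\CC g$. Let
\[
\mathcal I=\{k:\ \sigma/(H\sqrt m)\le|\ip gk|\le\sigma/\sqrt m\}.
\]
The complement of $\mathcal I$ contributes at most $3\sigma\sqrt m$ to $\int|\ip gk|\Gamma(dk)$. So if $\Gamma(\mathcal I)\le m$, then $|\ip g\beta|\le4\sigma\sqrt m$. In that case \eqref{first} is $O(mv/n)$ on $\CC g$, and no correction is needed.

Suppose $\Gamma(\mathcal I)>m$. Let $d_4\lesssim\ell^8$ be the number of monomials of degree at most $4$ in $r$ variables. Let $\Gamma'\le\Gamma/2$ be the multiple of $\Gamma|_{\mathcal I}$ of mass $2d_4$. By Carath\'eodory's theorem, some positive measure on at most $d_4$ points of $\supp\Gamma'$ has the same mass and the same moments through degree $4$. We substitute it for $\Gamma'$, which changes the exponent by $O(d_4o^5)=O(v^2/m^2)$. One of its atoms $k_*\in\mathcal I$ has weight at least $2$. Set
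\[
w=\ip\zeta{k_*},\qquad\gamma=\frac{\ip g\beta^2}{n\ip g{k_*}^2}\le\frac{2m^2H^3}n\le\frac23,
\]
and add to the exponent
\[
w+\Big(\frac13-\frac\gamma2\Big)(e^{-w}-1)-\Big(1+\frac\gamma2\Big)(e^w-1)+\frac16(e^{2w}-1)=-\frac\gamma2w^2+O(|w|^4).
\]
The term $w$ is an integer shift. The negative weight is covered by the atom at $k_*$, and the total mass does not increase. On $\CC g$, $-\gamma w^2/2$ equals the main term of \eqref{first}, and $|w|^4\le v^2/m^2$. For general $\zeta$, the added expression is $O(H^3\ell^9mv/n+\ell^{18}v^2/m^2)$.

Collecting the shifts and the measures of Steps 1--4 defines $s$ and $\nu$, with mass at most $3K$, and proves (i).

\paragraph{Step 5: properties (ii) and (iii).} Let $e_j=1-|M_j(iug)|^2$ and $\beta_j=-\operatorname{Re}\Pi_j(iug)$. Since $1-|M_{V_j}(iug)|^2\le2\beta_j$, expanding $|M_{j-1}(iug)|^2$ gives $e_{j-1}\le e_j+2q_j\beta_j$. Hence $\psi(u)\le ne_J+2n\sum_jq_j\beta_j$. On the other hand,
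\[
\nu\ge\frac n2\sum_jq_jV_j\check U_j+\frac n{12b}Q.
\]
The jumps in the sum satisfy $|\theta\ip gk|\le1$. The law $Q$ is centered, so $M_Q(\theta g)\ge1$, and \eqref{tiltcf} applied to $S'$ and $S''$ gives $|\widehat{Q^\theta}(u)|\le e^{-cbe_J}$. Therefore
\[
\int e^{\theta\ip gk}\big(1-\cos(u\ip gk)\big)\nu(dk)\ge c\Big(n\sum_jq_j\beta_j+\min(K,ne_J)\Big)\ge c\min(\psi(u),\ell^2),
\]
which is (ii).

The jumps from Step 2 satisfy $|\theta\ip gk|\le4\rho|\theta g|_j\le4$, those from Step 4 satisfy $|\theta\ip gk|\le2$, and $M_Q(\theta g)\lesssim1$. So the tilted L\'evy measure has mass $O(K)$, and $G^\theta$ has at most $n^2$ jumps except with probability $e^{-n}$. Finally, every jump has $\|k\|_\infty\le n$. In Step 2, testing against the coordinate functionals gives $\|k\|_\infty\le4\rho\ell^3p_j^{-1/2}$, and in the other steps $\|k\|_\infty\le4b$. This proves (iii).\qed

\subsection{Proof of Lemma \ref{trunc}}

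By Chernoff's bound, $P(|x|>y)\le2\exp(L^*-y\sqrt{L^*}/\sigma)$. Hence $P(|x|>Y)\le2\delta e^{-L}$, and so $D(|x|>Y)\lesssim\delta e^{-L}$.

Let $\alpha$ be the minimum of $1$ and the L\'evy mass of $D$ on $\{|y|>2Y\}$. Split off an independent compound Poisson part of intensity $\alpha$ made of such jumps. For any real $x$ and any such jump $y$, one of $x$ and $x+y$ lies outside $[-Y,Y]$. Considering the events of zero and one jump, we get $D(|x|>Y)\ge\alpha/e$. Thus $D$ and $D'$ are within $O(\delta e^{-L})$ in total variation. Consequently $d_L(P,D')\lesssim\delta$ and $\gamma:=D'(|x|>Y)\lesssim\delta e^{-L}$.

The symmetrization of the L\'evy process of $D'$ has jumps bounded by $2Y$. By L\'evy's inequality, its modulus exceeds $2Y$ on $[0,1]$ with probability at most $4\gamma$. By the strong Markov property, it exceeds $4jY$ with probability at most $(4\gamma)^j$. Hence $D'(|x|>(4j+1)Y)\le2(4\gamma)^j$ for $j\ge1$. As $9\theta_0Y=L$, summing over $j$, and using the Chernoff bound for $P$, gives
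\begin{equation}\label{far}
\int_{|x|>Y}e^{\theta_0|x|}(D'+P)(dx)\lesssim\delta.
\end{equation}

Let $T(y)=\min(P(y,\infty),P(-\infty,y])$. Then $(D'-P)(y,\infty)\lesssim\delta(T(y)+e^{-L})$. For $|\theta|\le\theta_0$ we have $\int|\theta|e^{\theta y}T(y)dy\le M_P(\theta)$ and $e^{|\theta|Y-L}\le1\le M_P(\theta)$. Together with \eqref{far}, this gives
\[
M_{D'}(\theta)-M_P(\theta)=\int\theta e^{\theta y}(D'-P)(y,\infty)\,dy=O(\delta M_P(\theta)),
\]
which is \eqref{mgf}.

In the lattice case, an open gap between consecutive lattice points has $D'$-mass $O(\delta(T(y)+e^{-L}))$, for any $y$ in the gap. Multiply by $e^{\theta_0y}$, sum over the gaps meeting $[-Y,Y]$, and use \eqref{far} for the others. The total is $O(\delta M_P(\theta_0)/\theta_0)$, and \eqref{mgf} concludes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{A} T. V. Arak. On the rate of convergence in Kolmogorov's uniform limit theorem, I and II. \emph{Teor. Veroyatnost. i Primenen.} 26, 1981.
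\bibitem{AZ} T. V. Arak and A. Yu. Zaitsev. Uniform limit theorems for sums of independent random variables. \emph{Proc. Steklov Inst. Math.} 174, 1988.
\bibitem{AH} B. Arras and C. Houdr\'e. On Stein's method for infinitely divisible laws with finite first moment. arXiv:1712.10051.
\bibitem{AR} S. Asmussen and J. Rosi\'nski. Approximations of small jumps of L\'evy processes with a view towards simulation. \emph{J. Appl. Probab.} 38, 482--493, 2001.
\bibitem{CDM} A. Carpentier, C. Duval and E. Mariucci. Total variation distance for discretely observed L\'evy processes: a Gaussian approximation of the small jumps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57, 2021.
\bibitem{CN} V. \v Cekanavi\v cius and S. Y. Novak. Compound Poisson approximation. \emph{Probab. Surv.} 19, 271--350, 2022.
\bibitem{DV} J. Dunagan and S. Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. System Sci.} 68, 2004.
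\bibitem{DM} C. Duval and E. Mariucci. Non-asymptotic control of the cumulative distribution function of L\'evy processes. arXiv preprint, 2020.
\bibitem{FH} J. E. Figueroa-L\'opez and C. Houdr\'e. Small-time expansions for the transition distributions of L\'evy processes. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{GZ} F. G\"otze and A. Yu. Zaitsev. Estimates for the closeness of convolutions of probability distributions on convex polyhedra. arXiv:1812.07473.
\bibitem{KOT} A. Kohatsu-Higa, S. Ortiz-Latorre and P. Tankov. Optimal simulation schemes for L\'evy driven stochastic differential equations. \emph{Math. Comp.} 83, 2014.
\bibitem{K} A. N. Kolmogorov. Two uniform limit theorems for sums of independent random variables. \emph{Theory Probab. Appl.} 1, 1956.
\bibitem{P} V. V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{TV} T. Tao and V. Vu. Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.} 169, 2009.
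\end{thebibliography}
\end{document}
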